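\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\title{Perfect Network Resilience in Linear Time,\\ With and Without Packet Headers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network is perfectly resilient if static local rules can deliver every packet that is still connected to its target, whichever links fail. Bentert and Schmid (STOC 2026) characterized these networks by four forbidden rooted minors, recognized them in $O(n)$ time, and computed the rules in $O(nm)$ time. They left open what happens if routers may match the source of a packet or rewrite header bits.

We reduce the time for computing the rules, and their total size, to the optimal $O(n)$. We then show that for every constant number of header bits, with or without source matching, some planar network is not perfectly resilient. Hence connected perfectly resilient networks have bounded treewidth in all these models, and a linear-time decision algorithm exists for each model. For networks of bounded degree, the algorithm is explicit and also computes the rules.

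Finally, we disprove the conjecture of Bentert and Schmid that skipping rules remain as powerful as general rules under source matching. We also characterize perfect resilience with source matching when undeliverable packets must return to their source.
\end{abstract}

\section{Introduction}

A router that loses a link has to redirect traffic long before the rest of the network hears of the failure. It therefore relies on rules that were installed in advance and use only local information. The best guarantee for such rules is \emph{perfect resilience}: a packet arrives whenever a path to its target survives. The state of the art is as follows.

\begin{itemize}
\item Perfect resilience is not always possible~\cite{FGP}. Foerster et al.~\cite{F21,F22} showed that it is preserved under minors and holds for outerplanar graphs. For source matching without header bits, they found a planar no-instance and non-planar yes-instances.
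\item Bentert and Schmid~\cite{BS} characterized the yes-instances of the basic model. Their decision algorithm takes $O(n)$ time and uses minor testing on branch decompositions. Their synthesis algorithm takes $O(nm)$ time, or $O(n^2)$ on connected inputs.
\item Lower bounds on the number of header bits are known for directed networks~\cite{AkF,KKI} and for links that fail and recover during the routing~\cite{DFS}. We know of no superconstant bound for static failures in undirected networks.
\end{itemize}

Formally, an instance is a simple graph $G$ with $n$ nodes and $m$ links, given by adjacency lists, and a target~$t$. A \emph{forwarding pattern} assigns a function to each node $v\neq t$. The function sees the failed links at $v$ and the \emph{in-port}, which is the link on which the packet arrived, or $\bot$ at the start. It selects an \emph{active} (non-failed) link at $v$. With $b$ \emph{header bits}, it also reads and rewrites a string in $\{0,1\}^b$, initially $0^b$, that travels with the packet. With \emph{source matching}, each source has its own pattern. The \emph{basic model} has neither feature.

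An instance is \emph{perfectly resilient} if the functions can be chosen so that, for every source $s$ and every set $F$ of failed links, the packet reaches $t$ whenever $G\setminus F$ has an $s$-$t$-path. Otherwise it is a \emph{trap}. \textsc{Perfect Resilience Decision} asks which case holds, and \textsc{Perfect Resilience Synthesis} also asks for the functions.

\subsection{Our Contribution}

A pattern is \emph{skipping} if each in-port has a priority list of links, of which the first active one is taken. The $O(nm)$ bound of~\cite{BS} is optimal if every list is written out. We show that one list per node is enough.

A \emph{cyclic table} consists of an optional \emph{preferred} link, a cyclic list of distinct links, and one pointer into this list per in-port. The node takes the preferred link if it is active. Otherwise it scans the list from the pointer on and takes the first active link. Links not mentioned in the table come last, in any order. Cyclic tables thus encode skipping patterns.

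\begin{maintheorem}\label{m:linear}
In the basic model, \textsc{Perfect Resilience Synthesis} can be solved in $O(n)$ time. For yes-instances, the output consists of cyclic tables with $O(n)$ entries in total.
\end{maintheorem}

The algorithm needs only graph search, planarity testing, and radix sort. It therefore also solves the decision problem without the minor-testing subroutine, as asked for in~\cite[Section~9]{BS}.

Our second result extends the linear bound for the decision problem to both stronger models proposed in~\cite{BS}, and to their combination.

\begin{maintheorem}\label{m:header}
Fix any number $b\geq0$ of header bits, with or without source matching.
\begin{enumerate}
\item[(a)] There is a planar trap.
\item[(b)] In each perfectly resilient instance, the component of $t$ has treewidth at most $w(b)$, where $w$ is a computable function.
\item[(c)] Perfect resilience is characterized by finitely many forbidden rooted minors, and there exists an $O(n)$-time algorithm for \textsc{Perfect Resilience Decision}.
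\item[(d)] For each fixed maximum degree, an explicit algorithm decides perfect resilience in $O(n)$ time and computes the pattern in $O(n)$ time (per source, under source matching).
\end{enumerate}
\end{maintheorem}

Bentert and Schmid anticipated a finite obstruction set, and with it a polynomial-time decision algorithm. The main new ingredient is part~(a). They also conjectured that skipping loses no power in the stronger models~\cite[Section~1.3]{BS}. For source matching, this is false.

\begin{maintheorem}\label{m:skip}
There is a planar instance with 14 nodes that is perfectly resilient with source matching and no header bits, but not if the patterns have to be skipping.
\end{maintheorem}

Lastly, Theorem~\ref{t:return} gives three explicit forbidden minors for source matching when undeliverable packets must return to their source.

\subsection{Our Methods}

\paragraph{Synthesis Problem.} We build on the structure theorem of~\cite{BS}. The ideas of removing separating links and of redrawing them as two arcs around the part they separate also come from there. We find these links in linear time, and we double a link only if the faces on both sides reach all neighbors of $t$. Under this condition a packet may safely change sides, so no in-port needs priorities of its own.

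\paragraph{Header Bits.} We repeatedly shrink the set of headers that can emerge from a piece of the network. When no further shrinking is possible, the surviving packets follow faces, and a ring around the source stops them. The approach is inspired by work on finite automata in mazes: Budach's theorem~\cite{Bud}, Rollik's recursive traps~\cite{Rol}, and Kilibarda's reduction to the left- or right-hand rule~\cite{Kil}. Boja\'nczyk and Colcombet~\cite{BC} use related arguments for tree-walking automata. In those works the automaton is fixed first and runs the same program everywhere. Here the network is fixed first, and every node runs its own program, chosen with knowledge of the network, source, and target.

\subsection{Future Work}

We do not determine the forbidden minors in Main Theorem~\ref{m:header}. Outside the basic model, part~(c) is therefore an existence statement, and efficient synthesis for unbounded degree remains open. So does the skipping conjecture for $b\geq1$.

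\section{Discussion and Overview of Previous Results}

\subsection{Perfect Resilience and Graph Minors}

A \emph{rooted minor} arises by deletions and contractions, where a node contracted with a root becomes that root. Distinct roots are never merged. A link $\{u,v\}$ is \emph{separating} if $G-\{u,v\}$ is disconnected. A \emph{piece} is a connected outerplanar graph with two distinguished nodes, its terminals.

\begin{theorem}[{\cite[Sections~6.1 and~7]{BS}}]\label{t:bs}
Let $(G,t)$ be connected and perfectly resilient in the basic model. Then $G$ is planar. If moreover $G$ is 2-connected and has no separating link, then one of the following holds.
\begin{enumerate}
\item $G-t$ is outerplanar.
\item (Dipole) $|N(t)|=2$, and each component of $G-t-N(t)$ forms a piece together with the terminals $N(t)$.
\item (Ring) $G-t$ consists of at least three pieces, glued in a cycle at their terminals, and $N(t)$ is the set of terminals.
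\end{enumerate}
\end{theorem}

The simulation argument of Foerster et al.~\cite{F21} applies to all our models.

\begin{observation}\label{o:minor}
Perfect resilience is closed under taking rooted minors.
\end{observation}
\begin{proof}
Treat deleted links as failed. When contracting $\{u,v\}$, treat this link as active and one of any two links that become parallel as failed. Unless it is the target, the merged node simulates $u$ and $v$, including header changes, until the packet leaves. As a source it acts like $u$.
\end{proof}

\subsection{Planar Graphs and Treewidth}

Blocks, planar embeddings, and outerplanar embeddings can be computed in linear time~\cite{HT}. We also use the following facts.

\begin{theorem}\label{t:tw}
\begin{enumerate}
\item Graphs that exclude a planar graph $P$ as a minor have treewidth bounded by a computable function of $P$~\cite{RS5}.
\item Rooted graphs of bounded treewidth contain no infinite antichain under rooted minors~\cite{RS4}.
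\item For fixed $w$, one can test in linear time whether a graph has treewidth at most $w$~\cite{Bod}. On labeled graphs of treewidth at most $w$, one can decide a fixed monadic second-order (MSO) formula over node and link sets in linear time, and find satisfying values for its free variables~\cite{Cou,ALS}.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

The neighbors of $t$ are the \emph{access nodes}. A \emph{corner} of a plane graph is the angle between two consecutive links at a node. The \emph{right-hand rule} sweeps counterclockwise from the in-port, or from a starting corner, and takes the first active link. In a connected plane graph, it passes every corner of one face and then repeats. This has a consequence that we use throughout, as did~\cite{F21}.

\begin{observation}\label{o:face}
Let a packet start in a corner of a face $f$, and let $K$ be its component after some links fail. The right-hand rule traces the face of $K$ that contains $f$. In particular, it visits all nodes of $K$ incident to $f$.
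\end{observation}

For nodes $u,v$ of a 2-connected plane graph, a \emph{$\{u,v\}$-bridge} is either the link $\{u,v\}$ or a component of the graph minus $u$ and $v$, together with its links to them. If there are $k\geq2$ bridges, then the links of each bridge are consecutive around $u$ and around $v$. Moreover, exactly $k$ faces are incident to both nodes, namely the faces between consecutive bridges.

\section{Linear-Size Tables Supporting Perfect Resilience}\label{s:tables}

In this section we work in the basic model. The graph $G$ is planar and 2-connected, and $A=N(t)$.

\subsection{Removing Separating Links}

The first lemma is essentially contained in~\cite[Section~6.3]{BS}.

\begin{lemma}\label{l:comp}
Let $G'$ arise from $G$ by deleting some separating links. If $Z$ consists of one node, or of the endpoints of a link of $G$, then the components of $G'-Z$ and $G-Z$ have the same node sets. In particular, $G'$ is 2-connected.
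\end{lemma}
\begin{proof}
Delete the links one at a time, and let $\{x,y\}$ be the next one. Nothing changes if it meets $Z$. Otherwise $Z$ lies in one component of $G-\{x,y\}$. By induction, any other component is still connected and still adjacent to both $x$ and $y$. It provides an $x$-$y$-path that avoids $Z$ and replaces the deleted link.
\end{proof}

Next we find separating links, using the standard device of a low out-degree orientation~\cite{CE}.

\begin{lemma}\label{l:scan}
Let $G'$ be a 2-connected spanning subgraph of $G$ with any planar embedding. In $O(n)$ time we can list, for all links $\{u,v\}$ of $G$, the faces of $G'$ incident to both $u$ and $v$, with their corners at these nodes. In particular, we can find all separating links of $G$ in $O(n)$ time.
\end{lemma}
\begin{proof}
Orient $G$ with out-degrees at most five by repeatedly removing a node of degree at most five. For each face of $G'$, mark its nodes and report those of their outgoing links that end in a marked node. The time is linear in the total length of the faces. For $G'=G$, a link $\{u,v\}$ is separating exactly if there are at least three $\{u,v\}$-bridges, that is, if it is reported at least three times.
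\end{proof}

Let $S$ be the set of separating links not incident to $t$, and let $G_0=G\setminus S$. We call a face \emph{full} if it is incident to every node of $A$.

\begin{lemma}\label{l:embed}
In $O(n)$ time we can either conclude that $(G,t)$ is a trap, or embed $G_0-t$ so that each node is incident to a full face.
\end{lemma}
\begin{proof}
Let $G'$ arise from $G$ by deleting all separating links, so $G'-t=G_0-t$. By Lemma~\ref{l:comp}, $G'$ is 2-connected and has no separating link. If $G'-t$ is outerplanar, then we take an outerplanar embedding. Otherwise, by Observation~\ref{o:minor} and Theorem~\ref{t:bs}, $(G,t)$ is a trap unless $G'$ is a ring or a dipole with at least two pieces.

In these two cases, deleting any node from $G'-t$ leaves the remaining terminals connected. Every component contains a terminal because $G'$ is 2-connected. So $G'-t$ has no cut node, no link at $t$ was separating, and the set of terminals is $A$.

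To recognize the two cases, compute the components of $G'-t-A$. Each must have exactly two neighbors in $A$. If $|A|=2$, then the components give the pieces. Otherwise, group the components and the links within $A$ by their pairs of terminals using radix sort, and check that the pairs form a cycle through $A$. Then test each piece for outerplanarity.

As in~\cite[Section~4]{BS}, glue the outerplanar embeddings side by side or in a cycle. The outer face of each piece becomes part of the faces between the pieces, and all these faces are full.
\end{proof}

\subsection{Reinserting Separating Links}

Place $t$ in a full face to obtain an embedding of $G_0$. For $e=\{u,v\}\in S$, one $\{u,v\}$-bridge of $G_0$ contains $t$, and we call the others \emph{inner}. The two faces between the bridge of $t$ and the inner bridges are the \emph{sides} of $e$. A side is \emph{good} if it lies in a full face of $G_0-t$. We draw $e$ as follows.
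\begin{enumerate}
\item If some side is not good, then draw $e$ in such a side.
\item If $A=\{u,v\}$, then draw $e$ in either side.
\item Otherwise, \emph{double} $e$ by drawing one arc in each side. The two arcs bound a disc $D_e$ that contains the inner bridges.
\end{enumerate}

No crossings are needed. Indeed, suppose that the endpoints of another link alternate with $u,v$ around a side of $e$. Then they lie in different components of $G_0-\{u,v\}$, contrary to Lemma~\ref{l:comp}.

Let $H$ be the plane graph consisting of $G_0-t$ and the links drawn once. Rule~1 does not affect full faces, and Rule~2 splits a full face into two full faces. So each node is incident to a full face of $H$, and every arc runs in a full face of $H$.

The boundaries of two discs share at most one point, and no disc contains $t$. Hence any two discs are nested or have disjoint interiors. No access node lies in the interior of $D_e$. Since $|A|\geq2$ and $A\neq\{u,v\}$, some access node lies outside $D_e$.

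A counterclockwise sweep around $u$ enters $D_e$ across one arc and leaves it across the other. At $v$ the roles of the arcs are exchanged. Direct each arc away from the endpoint where the sweep enters across it.

Now erase $t$ from the drawing. The table of a node $v$ prefers $\{v,t\}$ if this link exists. Its cyclic list contains the links of $H$ at $v$ and the outgoing arcs, in counterclockwise order. The scan for an in-port starts in the corner just after that link, or just after its incoming arc if it is doubled. The scan for $\bot$ starts in any corner within a full face of $H$.

\begin{proposition}\label{p:block}
These tables are perfectly resilient and can be computed in $O(n)$ time.
\end{proposition}
\begin{proof}
Fix the failed links. It suffices to ignore the preferred links and show that the packet visits every access node in its surviving component of $G-t$. We may assume that there is such a node. Call $D_e$ \emph{active} if $e$ is active.

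Suppose that the sweep is in a corner $c$ within a full face $f$ of $H$, as it is initially. Let $D$ be the smallest active disc containing $c$, or the whole sphere if there is none. Let $\mathcal M$ be the set of maximal active discs properly contained in $D$. Form a plane multigraph $H^*$ from the nodes and active links of $H$ in $D$, by erasing the interiors of the discs in $\mathcal M$ and adding their arcs. Until the sweep crosses the boundary of $D$, the packet follows the right-hand rule in its component $K$ of $H^*$.

Let $f'$ be $f$ minus the discs in $\mathcal M$. We claim that $f'$ is an open disc incident to all of $A$. This holds for $f$, since $H$ is connected. Remove the discs $D_e$ one at a time. The current region is not contained in $D_e$, as it reaches an access node outside. A path through an inner bridge separates the two arcs within $D_e$. So each part of the region inside $D_e$ is cut off by a single arc. What remains is an open disc, and it is still incident to the endpoints of these arcs. Since no access node is interior to $D_e$, the claim follows.

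The packet therefore traces the face of $K$ that contains $f'$. If $D$ is the sphere, then $K$ contains all access nodes connected to the packet, because an arc can replace any path through a disc of $\mathcal M$. They are all incident to $f'$ and hence visited.

If $D=D_e$, then $K$ contains an endpoint of $e$, because the packet is connected to an access node. Since $f'$ extends beyond $D$, the traced face contains the exterior of $D$. So the sweep eventually leaves $D$ across an incoming arc of $e$. It is then again in a corner within a full face, and fewer active discs contain this corner. Induction completes the proof of correctness.

For the running time, identify the full faces by traversing them, and compute a breadth-first search tree of $G_0$ from $t$. Let $e=\{u,v\}\in S$, where $u$ is no farther from $t$ than $v$. The link from $u$ to its parent belongs to the bridge of $t$. Going around $u$ from this link, the sides of $e$ are the first and the last of the faces listed for $e$ by Lemma~\ref{l:scan}. The new curves in a corner are ordered by the positions of their other endpoints on the face, so one radix sort orders them all. A scan around each node then yields its list and pointers.
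\end{proof}

\section{Planar Structures Inhibiting Perfect Resilience}\label{s:trap}

\begin{theorem}\label{t:trap}
For each $b$ there is a planar graph with nodes $s$ and $t$ on which no pattern with $b$ header bits is perfectly resilient for the source $s$.
\end{theorem}

\subsection{Gadgets and Constructions}

Put $s$ at the origin of the plane and $t$ far away. All annuli below are open, centered at $s$, and separate $s$ from $t$. A \emph{wire} is a simple polygonal curve. A \emph{gadget} is a connected plane graph made of wires, with some leaves designated as \emph{ends}. All other leaves are ordinary nodes, called \emph{dead ends}. When we consider a gadget within a larger graph, all links outside it have failed.

For a gadget with two ends $x,y$, send a packet from $x$ into the gadget, once with each header. The \emph{rank} from $x$ to $y$ is the number of different headers with which these packets reach $y$ before returning to $x$. The gadget is a \emph{barrier} if this rank is zero and disjoint wires outside the gadget can join $s$ to $x$ and $y$ to $t$.

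A gadget in an annulus $U$ is \emph{flat} if it lies in a closed topological disc in $U$ with its ends on the boundary. A flat gadget of rank zero in one direction is a barrier. Joining disjoint flat gadgets by wires in the shape of a tree gives a flat gadget.

Any finite family of disjoint polygonal discs in $U$ can be moved to any other such family of the same size by a piecewise linear homeomorphism that is the identity near the boundary of $U$. Hence flat gadgets in disjoint discs can be wired together within $U$ according to any crossing-free diagram in the annulus that respects the cyclic orders of their ends.

A \emph{construction} draws gadgets, asks how the pattern behaves on them, and draws further gadgets depending on the answers. Drawings made at different times may overlap. The number of questions is bounded in terms of $b$, and each question has finitely many possible answers. A run is abandoned if the answers are inconsistent. A construction thus has finitely many runs, and we will obtain the trap by superimposing them.

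\subsection{Reducing the Rank}

\begin{lemma}\label{l:rank}
For each $r\in\{0,\dots,2^b\}$ and each annulus $U$, some construction always finds in $U$ either a barrier, or a flat gadget with two ends and rank at most $r$ in one direction.
\end{lemma}
\begin{proof}
For $r=2^b$, take a wire. Now assume the statement for some $r\geq1$; we prove it for $r-1$. By working in disjoint subannuli, we can repeat any step and obtain disjoint results. We stop as soon as a barrier appears. We also ask for the ranks of the finitely many flat two-ended gadgets considered below, and stop if one is less than $r$. So assume that they are all at least $r$. We will find a barrier or reach a contradiction.

\emph{Filters.} Join two flat gadgets of rank at most $r$ in series, facing opposite ways. We call the result a \emph{filter}. In either direction, a packet has to traverse one of the two gadgets in its direction of low rank, and its header at that moment determines its future. Hence a filter has rank exactly $r$ in both directions.

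A \emph{token} is the state of a packet that has just traversed a filter from one end to the other. There are $r$ tokens per filter and direction. Our assumption on ranks gives the following.
\begin{quote}
$(*)$ Suppose that the two ends of a flat gadget are ends of two different filters. Then each of the $r$ tokens entering through one filter leaves through the other, without first traversing its own filter backwards. The resulting map on tokens is a bijection.
\end{quote}
Indeed, otherwise fewer than $r$ headers could reach the far end.

\emph{Forks.} A \emph{fork} is a node with three \emph{legs}, each consisting of a wire followed by a filter. Map each inward token of a fork to the next token that the packet becomes, if any. This is a partial map from the $3r$ inward tokens to the $3r$ outward tokens, and it depends only on the fork. Apply $(*)$ to two legs, with the third as a dead end. It shows that every outward token has a preimage and that no token is mapped to its own leg.

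So the map is a bijection, and each passage through the fork is a left or a right turn. This assigns a \emph{hand}, left or right, to every inward and outward token. Suppose that one leg is a dead end and a packet turns into it. By $(*)$, the packet comes back and then takes the leg that it has not yet used, which is a second turn in the same sense. Thus:
\begin{quote}
$(**)$ A packet passing a fork whose third leg is a dead end enters and leaves with the same hand. It traverses the third leg exactly if that leg is on the side of its hand.
\end{quote}

\emph{Pairs.} A \emph{pair} consists of two forks with one leg of each connected, either by a wire or by a chain of forks whose third legs are dead ends. A pair is flat and has four ends. By $(*)$, the connection maps the outward tokens of either fork bijectively to the inward tokens of the other. The pair is \emph{faithful} if both bijections preserve hands.

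To find a faithful pair, build a chain of $4^r+1$ forks whose third legs are dead ends. Send the $r$ tokens through it in each direction, and record the $2r$ hands at each fork. Two forks have the same record. Together with the chain between them, they form a faithful pair.

To find an unfaithful pair, join two forks by two wires into a ring around $s$. Let the free leg of one fork point inwards and that of the other outwards (Figure~\ref{f:ladder}). Each wire defines a pair. If both pairs are faithful, then a token entering from the inner leg always turns the same way. It follows the inner face and leaves through the inner leg again, so the ring is a barrier. Otherwise we have an unfaithful pair.

\begin{figure}[t]
\centering
\begin{tikzpicture}[f/.style={circle,fill,inner sep=1.8pt}]
\draw (-5,1.2) circle (1.1);
\node[f] at (-5,2.3) {}; \node[f] at (-5,.1) {};
\draw (-5,2.3)--(-5,1.7) (-5,.1)--(-5,-.5);
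\node at (-5,1.2) {$s$};
\draw (0,-.5)--(0,2.9) (2,-.5)--(2,2.9) (0,0)--(2,0) (0,2.4)--(2,2.4)
      (0,.8)--(-.7,.8) (0,1.6)--(-.7,1.6);
\node[f,label=left:$X_i$] at (0,0) {}; \node[f,label=right:$Y_i$] at (2,0) {};
\node[f,label=left:$X_j$] at (0,2.4) {}; \node[f,label=right:$Y_j$] at (2,2.4) {};
\node[f,label=right:$Z$] at (0,.8) {}; \node[f,label=right:$Z'$] at (0,1.6) {};
\end{tikzpicture}
\caption{The ring, and part of the ladder for $j=i+1$. Dots are forks; filters are not shown.}\label{f:ladder}
\end{figure}

\emph{The ladder.} Produce $r!+1$ faithful pairs and $2\cdot r!$ unfaithful pairs, all disjoint. In each unfaithful pair, some token changes its hand on the way from one fork $Z$ to the other fork $Z'$. By symmetry between left and right, we may assume that in $r!$ of them the change is from left to right.

Wire these pairs into a vertical ladder within a disc in $U$. Its rungs are the faithful pairs $(X_k,Y_k)$ for $k=0,\dots,r!$, from bottom to top, with $X_k$ on the left rail. Between any two consecutive rungs, the left rail runs upwards through the forks $Z$ and $Z'$ of an unfaithful pair. The spare legs of $Z$ and $Z'$ point to the left.

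Let route $k$ start at the lower leg of $X_0$, climb to $X_k$, cross rung $k$, and descend to the lower leg of $Y_0$. All legs off the route are dead ends. By $(*)$, each route defines a bijection between the same two sets of $r$ tokens. So two routes $i<j$ define the same bijection. Cancel their common first and last parts. The remaining parts define the same bijection from the lower leg of $X_i$ to the lower leg of $Y_i$.

This bijection preserves hands, by $(**)$ and because rung $i$ is faithful. Now apply $(**)$ at $X_i$ and $Y_i$ on route $j$. It follows that the detour from the upper leg of $X_i$ over rung $j$ to the upper leg of $Y_i$ also preserves hands.

Let $C$ be the cycle formed by this detour and rung $i$, with all other legs as dead ends. A token moving clockwise circulates in $C$ forever. Both parts of $C$ preserve hands, so by $(**)$ it has the same hand at $X_i$ in every round.

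Take an unfaithful pair $(Z,Z')$ on the left rail of $C$. Choose a token leaving $X_i$ upwards that is left-handed at $Z$ and right-handed at $Z'$ in its first round. The lower leg of $X_i$ and the spare legs of $Z$ and $Z'$ lie outside $C$, to the left of the packet. Any two of them can serve as ends that make $C$ a flat gadget.
\begin{itemize}
\item Suppose that the token is left-handed at $X_i$. Then it comes from the lower leg of $X_i$, and it leaves through that leg after one round without traversing the spare leg of $Z'$. This contradicts $(*)$ for these two legs.
\item Suppose that it is right-handed at $X_i$. Then it enters from the spare leg of $Z$ during its first round, but never traverses the lower leg of $X_i$. This contradicts $(*)$ as well.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trap}]
Apply Lemma~\ref{l:rank} with $r=0$, and finish each run by wiring its barrier to $s$ and $t$. Superimpose the drawings of all runs, with a node at every endpoint, bend, branching, and crossing. This gives a finite plane graph that does not depend on any pattern. Each pattern on this graph answers all questions and so selects a run. Let all links fail except those of the barrier of this run and its two wires. Then $s$ is connected to $t$, but the packet never passes the barrier.
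\end{proof}

\section{Source Matching}

In this section there are no header bits. A \emph{scenario} is a set of active links in $G-t$, with all links at $t$ failed. A pattern that is perfectly resilient for $s$ must visit, in each scenario, every access node connected to $s$. Otherwise, activating only the link from a missed access node to $t$ defeats it. Conversely, this condition suffices if access nodes prefer their link to $t$.

\subsection{Skipping Is Not Enough}

Let $W$ consist of a cycle $0,1,\dots,11$, called the \emph{rim}, and two further nodes $s$ and $t$. The target $t$ is adjacent to all rim nodes. The node $s$ is joined by \emph{spokes} to the four \emph{gates} $0,3,6,9$. This graph is planar, and the next two propositions prove Main Theorem~\ref{m:skip}.

\begin{proposition}
$(W,t)$ is perfectly resilient with source matching.
\end{proposition}
\begin{proof}
For a source on the rim, apply Observation~\ref{o:face} to the face of $W-t$ bounded by the rim.

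For the source $s$, split $s$ into a node $s_1$ inside the rim, adjacent to $0$ and $3$, and a node $s_2$ outside, adjacent to $6$ and $9$. Each $s_i$ lies on a short face and on a long face $f_i$, and these two faces together contain the rim. The faces $f_1$ and $f_2$ together also contain the rim, and each contains all four gates.

The node $s$ selects two faces. If both $s_1$ and $s_2$ have an active spoke, it selects $f_1$ and $f_2$. If only $s_i$ has one, it selects the two faces at $s_i$. Let $c$ and $c'$ be the corresponding corners at $s_1$ or $s_2$ in the surviving graph. All nodes use the right-hand rule of the split graph, with two exceptions: a new packet leaves from $c$, and a packet arriving in $c$ leaves from $c'$.

The packet traces the face of $c$ and then, if it is different, the face of $c'$. If both corners belong to one component, then all rim nodes of this component are visited. Otherwise, the component of $s_1$ misses a gate adjacent to $s_2$. This gate lies on both $f_1$ and $f_2$, so both faces are contained in the face traced from $c$. Hence all rim nodes in the component of $s_1$ are visited. The same argument applies to $s_2$.
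\end{proof}

\begin{proposition}
No pattern in which $s$ uses priority lists is perfectly resilient for the source $s$ in $(W,t)$.
\end{proposition}
\begin{proof}
Suppose that such a pattern exists. Let $g_1,g_2,g_3,g_4$ be the gates in the order of the list of $s$ for $\bot$.

\emph{Step 1: rim nodes.} Scenarios consisting of a path from $s$ show two facts. A node whose active links are its two rim links passes packets on in both directions. A gate whose active links are its spoke and one rim link forwards from the spoke to the rim.

For a gate $g\neq g_4$, activate the spokes of $g$ and $g_4$ and one or both rim links at $g$. The packet goes to $g$ first. It must visit the rim neighbors of $g$ and must also return to $s$. So with one rim link, $g$ forwards from the rim to the spoke. With both, $g$ permutes its three links cyclically. We say that $g$ \emph{points} in the direction in which it then sends packets from $s$. A packet traveling in this direction exits to $s$ at $g$, and one traveling the other way passes $g$.

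\emph{Step 2: two spokes.} Let $i<j$. Activate the spokes of $g_i$ and $g_j$, both rim links at $g_i$, and the rim path from $g_i$ to $g_j$ in the direction in which $g_i$ points. Let $e$ be the last link of this path. If the packet follows the cycle $s,g_i,\dots,g_j,s,g_i$, then it misses a neighbor of $g_i$. So one of the following holds:
\begin{enumerate}
\item[(i)] with only its spoke and $e$ active, $g_j$ sends packets from $e$ back along $e$; or
\item[(ii)] $g_j$ precedes $g_i$ in the list of $s$ for the in-port $g_j$.
\end{enumerate}
For $j<4$, Step~1 excludes~(i).

\emph{Step 3: three spokes.} Let $g,h,k$ be distinct gates with $g,h\neq g_4$. Activate their spokes and at most one rim link at $k$. Suppose that $s$ maps $\bot\mapsto g$ and $h\mapsto k$. Suppose also that a packet sent to $k$ either never returns or is next sent to $g$ or $k$. We claim that $g$ and $h$ both point against the direction of the rim path from $g$ to $h$ that avoids $k$.

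Activate this path as well, extended by one link at each end. It does not touch the rim link at $k$, since consecutive gates are three links apart. By Step~1, a packet sent to $g$ returns to $s$ through $h$. On the way, it visits the extension at $g$ or at $h$ only if that gate points against the path. The packet is never sent from $s$ to $h$, so it has no other opportunity. This proves the claim.

\emph{Step 4: contradiction.} Activate the spokes of $g_1,g_2,g_3$. By~(ii), $s$ maps $g_3\mapsto g_3$. To reach all three gates, it must map $\bot\mapsto g_1\mapsto g_2\mapsto g_3$. Without loss of generality, $g_1,g_2,g_3$ appear in clockwise order. By Step~3, $g_1$ and $g_2$ point counterclockwise.

Now activate the whole rim in addition. If $g_3$ pointed counterclockwise too, then the packet would travel from $g_1$ to $g_3$ and then repeat the cycle $s,g_3,\dots,g_2,s$. It would miss the nodes between $g_1$ and $g_2$. Thus $g_3$ points clockwise.

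Finally, apply Step~2 to $g_3$ and $g_4$. Activate the spokes of $g_1,g_3,g_4$, and also $e$ if (i) holds. A packet sent to $g_4$ either never returns or is next sent to $g_1$ or $g_4$. To reach all three gates, $s$ must map $\bot\mapsto g_1\mapsto g_3\mapsto g_4$. By Step~3, $g_1$ and $g_3$ point the same way, a contradiction.
\end{proof}

\subsection{Returning Undeliverable Packets}

The pattern for $W$ lets undeliverable packets circulate forever. Now allow the source to stop a packet, and call a pattern \emph{returning} if every packet that is disconnected from $t$ is eventually stopped at the source. Face routing is perfectly resilient when $s$ and $t$ share a face~\cite{F21}, and Althoff and Foerster~\cite{AlF} give a terminating version of it. We show that no returning pattern works on any further instance.

\begin{theorem}\label{t:return}
The following are equivalent for a graph $G$ with distinct roots $s$ and $t$.
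\begin{enumerate}
\item[(1)] Some returning pattern is perfectly resilient for the source $s$.
\item[(2)] None of the following is a rooted minor of $G$: $K_5$ minus its link $\{s,t\}$; $K_{3,3}$ minus its link $\{s,t\}$; $K_{3,3}$ with $s$ and $t$ on the same side.
\item[(3)] After adding the link $\{s,t\}$ if it is absent, the block containing this link is planar.
\end{enumerate}
\end{theorem}
\begin{proof}
$(3)\Rightarrow(1)$. Use the link $\{s,t\}$ if it exists and is active. Otherwise, delete it from an embedding of the block. Follow the right-hand rule in the block from the corner that this creates at $s$, and stop on returning to that corner. Observation~\ref{o:face} applies.

$(2)\Rightarrow(3)$. A non-planar block contains a subdivision of $K_5$ or $K_{3,3}$. If the subdivision uses $\{s,t\}$, then contract $s$ and $t$ into the two branch nodes at the ends of their subdivided link. Otherwise, take two disjoint paths from $\{s,t\}$ to the subdivision, extend them within it to distinct branch nodes, and contract them. In both cases we obtain one of the three minors.

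$(1)\Rightarrow(2)$. The simulation in Observation~\ref{o:minor} preserves returning patterns, so it suffices to refute the three graphs. If a scenario is a path from $s$ to an access node, then the packet must go to its end and back. So the inner nodes of such a path pass packets on in both directions.

In the first and third graphs, $s$ has three neighbors. With only their links to $s$ active, $s$ must try them in some order $x,y,z$ and then stop. Add a shortest $x$-$z$-path avoiding $s$ and $t$. The packet now returns through $z$ and is stopped before it visits $y$.

In the second graph, $s$ has two neighbors, both adjacent to both access nodes $a,a'$. With both its links active, $s$ must try both neighbors, since either could lead to an access node. Say it tries $x$, then $z$, and then stops. With its three links active, $x$ must forward a packet from $s$ to an access node, say $a$. Activate the cycle $s,x,a,z$ and the link $\{x,a'\}$. The packet is stopped before it visits $a'$.
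\end{proof}

\section{Algorithms}

We now assemble the two algorithmic results.

\begin{proof}[Proof of Main Theorem~\ref{m:linear}]
Explore the component of $t$, and reject as soon as more than $3n$ links are found. Also reject if the component is not planar. Both steps are correct by Theorem~\ref{t:bs}. Nodes in other components receive empty tables.

As in~\cite{BS}, root each block at its node closest to $t$. Each rooted block is a rooted minor of $(G,t)$, so we may reject if Lemma~\ref{l:embed} reports a trap. Otherwise Proposition~\ref{p:block} gives tables for each 2-connected block. A block consisting of one link needs only a preferred link.

Every node $v\neq t$ in the component is a non-root node of exactly one block. It uses the table from this block and treats all in-ports without a pointer like $\bot$. A packet connected to $t$ reaches the root of its block, starts afresh in the next block, and eventually arrives at $t$. The blocks have total size $O(n)$, which bounds both the time and the output.
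\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{m:header}]
(a) This is Theorem~\ref{t:trap}. Let $(T,t)$ be a connected planar trap. One can be computed from $b$ by exhaustive search.

(b) Let $P$ be the planar graph formed by two copies of $T$ glued at their targets. Suppose that the component of $t$ in $G$ has a $P$-minor. Extend the branch sets until they cover the component, and contract a copy of $T$ whose branch sets contain $t$. This leaves $(T,t)$ as a proper rooted minor, so $(G,t)$ is a trap by Observation~\ref{o:minor}. Theorem~\ref{t:tw}(1) now gives $w(b)$.

(c) A minor-minimal trap is connected, and by the same argument it has no $P$-minor. By Theorem~\ref{t:tw}(2), there are finitely many minimal traps. The algorithm explores the component of $t$ and rejects once it finds more than $w(b)n$ links. It also rejects if the treewidth exceeds $w(b)$. Otherwise it tests for each minimal trap. Containing a fixed rooted minor is expressible in MSO, so Theorem~\ref{t:tw}(3) gives $O(n)$ time.

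(d) Again we may assume that $G$ is connected and has treewidth at most $w(b)$. For maximum degree $\Delta$, greedily color the links with $2\Delta-1$ colors so that adjacent links differ, and use the colors as port names. There are then constantly many forwarding functions, so a pattern is a partition of the nodes into constantly many sets.

A set of packet states can be written as one node set for each combination of in-port and header. The packet is delivered exactly if every set of states that contains the initial state and is closed under forwarding contains a state at $t$. This condition is expressible in MSO, as are connectivity and quantification over failure sets. Theorem~\ref{t:tw}(3) therefore decides whether one pattern serves all sources, or whether each source has a pattern. It also finds a common pattern, or the pattern for a given source, in $O(n)$ time.
\end{proof}

\section{Conclusion}

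In the basic model, perfectly resilient rules need only one cyclic list per node and can be computed in linear time. Source matching and constantly many header bits enlarge the class of perfectly resilient networks, but its connected members still have bounded treewidth. Our bound $w(b)$ is very large, and it would be interesting to find its true growth.

For source matching, Theorem~\ref{t:return} shows that every gain over face routing requires giving up the return of undeliverable packets. Main Theorem~\ref{m:skip} shows that an explicit characterization of the remaining cases will have to use rules beyond skipping.

\end{document}
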